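\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\TCL}{\mathrm{TCL}}
\newcommand{\TCG}{\mathrm{TCG}}
\newcommand{\LEM}{L_{\mathrm{EM}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Lunar and Terrestrial Time Transformation\\ Based on the Earth--Moon Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lunar time standard must be traceable to time on Earth. This requires the transformation between Lunar Coordinate Time (TCL) and Geocentric Coordinate Time (TCG). Current forms of it integrate orbital velocities and the solar tidal potential along an ephemeris. A recent proposal to absorb the tide in a rotating frame leaves the rate coefficient and its secular variation to be measured. Here we show that, at order $c^{-2}$, the tide is eliminated exactly by referring both times to the Earth--Moon midpoint. For any time-dependent quadrupole tide and any orbit, the difference $\TCL-\TCG$ there equals $-\tfrac32G(M_E-M_L)c^{-2}\int\dd t/r$ plus a constant, where $r$ is the Earth--Moon range. Higher tides add at most $1.1\times10^{-16}$ to the instantaneous rate and are given explicitly, as are the effects of the figures of the bodies. The mean rate is then expressed through the mean Lagrangian of the lunar orbit and evaluated analytically. We obtain $\LEM=1.709\,347\,87\times10^{-11}$ with an estimated error of $2\times10^{-19}$. This agrees with numerical time ephemerides within their uncertainty of a few $10^{-17}$, and corrects the earlier analytic value by $3.7\times10^{-16}$. The coefficient decreases by $1.2\times10^{-19}$ per century.
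\end{abstract}

\section{Introduction}

Navigation on and around the Moon needs a time scale that belongs to the Moon and can still be traced to clocks on Earth. In 2024 the International Astronomical Union (IAU) defined Lunar Coordinate Time (TCL) by the same construction as Geocentric Coordinate Time (TCG) \cite{iau24,soffel}. The two scales differ by periodic terms of about $0.5\,\mu$s and by a mean rate,
\[
\av{\dd\TCL/\dd\TCG}=1-\LEM .
\]
The larger offset between surface clocks follows by adding the surface potentials of the two bodies, and is not treated here.

Ashby and Patla \cite{ashby24} compared lunar and terrestrial clocks in a freely falling Earth--Moon frame. Kopeikin and Kaplan \cite{kk} reduced $\TCL-\TCG$ to an integral of the relative kinetic energy, the mutual potentials and the solar tide, and modelled it to several nanoseconds. Turyshev et al.\ \cite{tur} obtained the analytic value $\LEM=1.709385\times10^{-11}$; see also \cite{tur2}. Numerical time ephemerides \cite{lu,klioner,tempus} integrate the barycentric rate of each body with much higher precision. Their mean rates, however, depend on the fitting interval, and on the inventory of small bodies, at the level of $10^{-17}$. Lu et al.\ \cite{lu} point out that no sufficiently accurate analytic series is available to separate the secular from the periodic part.

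Liu et al.\ \cite{liu} sought a simpler law, $\Delta\TCL=(1+L_{\mathrm{GL}})\Delta\TCG$. They argued that the solar tide is absorbed when the Earth--Moon frame turns with its heliocentric velocity. They also anticipated a slow variation of $L_{\mathrm{GL}}$, whose mean is $-\LEM$ in our notation, but computed neither the coefficient nor its variation. We show that rotation does not remove the tide. A tide-free law nevertheless exists, and it leads to both numbers.

Several of our tools are classical. The integration by parts in Section~\ref{s:mid} is the virial identity, whose Keplerian form underlies the eccentricity correction of satellite clocks \cite{ashby03}. A link between mean clock rates and actions is known from the first law of binary mechanics \cite{letiec}. We also use Percival's variational principle \cite{percival}, Hill's periodic orbit \cite{hill}, and Adams's results on the mean of $1/r$ \cite{adams78}. To our knowledge, the range law \eqref{eq:main}, the rate formula \eqref{eq:L} with its value, and the drift \eqref{eq:drift} are new. No numerical integration is used.

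\section{Post-Newtonian prerequisites}

Let $(t,\bm x)$ be a non-rotating harmonic coordinate system. The Earth and the Moon have positions $\bm x_E,\bm x_L$, velocities $\bm v_E,\bm v_L$ and mass parameters $\mu_E=GM_E$, $\mu_L=GM_L$. Put
\[
\bm r=\bm x_L-\bm x_E,\quad \bm v=\dot{\bm r},\quad \mu=\mu_E+\mu_L,\quad \Delta\mu=\mu_E-\mu_L,\quad \delta=\Delta\mu/\mu .
\]
Let $U(t,\bm x)$ be the positive Newtonian potential of all other bodies. We assume only that it is three times continuously differentiable in $\bm x$ near the segment joining the Earth to the Moon.

To order $c^{-2}$, and up to additive constants, the IAU definitions assign to an event $(t,\bm x)$ the times \cite{iau24,soffel}
\begin{align}
\TCG&=t-\frac1{c^2}\Bigl[\int\Bigl(\frac{v_E^2}{2}+\frac{\mu_L}{r}+U(t,\bm x_E)\Bigr)\dd t+\bm v_E\cdot(\bm x-\bm x_E)\Bigr],\label{eq:tcg}\\
\TCL&=t-\frac1{c^2}\Bigl[\int\Bigl(\frac{v_L^2}{2}+\frac{\mu_E}{r}+U(t,\bm x_L)\Bigr)\dd t+\bm v_L\cdot(\bm x-\bm x_L)\Bigr].\label{eq:tcl}
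\end{align}
At this order the bodies obey
\begin{equation}
\dot{\bm v}_E=\frac{\mu_L\bm r}{r^3}+\nabla U(t,\bm x_E),\qquad
\dot{\bm v}_L=-\frac{\mu_E\bm r}{r^3}+\nabla U(t,\bm x_L).\label{eq:eom}
\end{equation}
Neither a static field nor a periodic orbit is required. The bodies are point masses until Section~\ref{s:fig}.

\section{The External Tide and the Earth--Moon Midpoint}\label{s:mid}

\subsection{Elimination of the tide}

Let $\bm x_*=\frac12(\bm x_E+\bm x_L)$ be the geometric midpoint and $\bm v_*=\dot{\bm x}_*$. The kinetic terms of \eqref{eq:tcg} and \eqref{eq:tcl} differ by
\[
\tfrac12(v_L^2-v_E^2)=\bm v\cdot\bm v_*=\frac{\dd}{\dd t}(\bm r\cdot\bm v_*)-\bm r\cdot\dot{\bm v}_* .
\]
By \eqref{eq:eom},
\[
-\bm r\cdot\dot{\bm v}_*=\frac{\Delta\mu}{2r}-\tfrac12\,\bm r\cdot\bigl[\nabla U(t,\bm x_L)+\nabla U(t,\bm x_E)\bigr].
\]
The lunar integrand minus the terrestrial one is therefore
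\begin{equation}
\frac{\dd}{\dd t}(\bm r\cdot\bm v_*)+\frac{3\Delta\mu}{2r}+\rho,\label{eq:integrand}
\end{equation}
where
\begin{equation}
\rho=U(t,\bm x_L)-U(t,\bm x_E)-\tfrac12\,\bm r\cdot\bigl[\nabla U(t,\bm x_L)+\nabla U(t,\bm x_E)\bigr].\label{eq:rho}
\end{equation}
The position-dependent terms differ by
\[
\bm v_L\cdot(\bm x-\bm x_L)-\bm v_E\cdot(\bm x-\bm x_E)=\bm v\cdot(\bm x-\bm x_*)-\bm r\cdot\bm v_* .
\]
The last term cancels the integral of the total derivative in \eqref{eq:integrand}. With a constant $C$, we obtain the \emph{range law}
\begin{equation}
\boxed{\;\TCL-\TCG=C-\frac1{c^2}\Bigl[\frac32\,\Delta\mu\int\frac{\dd t}{r}+\bm v\cdot(\bm x-\bm x_*)+\int\rho\,\dd t\Bigr].\;}\label{eq:main}
\end{equation}
The middle term is zero at the midpoint, $+\frac12r\dot r$ at the Moon's centre and $-\frac12r\dot r$ at the geocentre.

Now set $f(s)=U(t,\bm x_E+s\bm r)$. Then $\rho=f(1)-f(0)-\frac12[f'(0)+f'(1)]$, which is the error of the trapezoid rule applied to $f'$. Two integrations by parts give
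\begin{equation}
\rho=-\frac12\int_0^1 s(1-s)\,f'''(s)\,\dd s .\label{eq:peano}
\end{equation}
Hence \emph{$\rho$ vanishes identically whenever $U$ is at most quadratic in $\bm x$}. This holds for any strength, orientation and time dependence of the tide, any orbit and any mass ratio. The quadrupole tides of the Sun and planets still perturb the orbit, but they reach the time difference only through $r(t)$.

\subsection{Size of the remainder}

At distance $d$ from a point mass $\mu_A$, the third derivative of its potential along $\bm r$ is $6\mu_Ar^3P_3(\cos\psi)/d^4$. Here $\psi$ is the angle between $\bm r$ and the direction to the mass, and $P_\ell$ is a Legendre polynomial. Since $|P_3|\le1$ and $\int_0^1s(1-s)\dd s=\frac16$, equation \eqref{eq:peano} gives
\begin{equation}
|\rho|\le\sum_A\frac{\mu_Ar^3}{2d_A^4},\label{eq:bound}
\end{equation}
where $d_A$ is the distance of body $A$ from the segment. With $r\le4.07\times10^8$\,m and $d_{\rm Sun}\ge1.466\times10^{11}$\,m, we find $|\rho|/c^2\le1.1\times10^{-16}$. The largest planetary term, from Venus, is below $10^{-19}$.

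The leading solar term, $-\mu_Sr^3P_3(\cos\psi)/2d^4$, is oscillatory. For a circular orbit it adds $13\,\mathrm{ps}\,\sin D+7\,\mathrm{ps}\,\sin3D$ to \eqref{eq:main}, where $D$ is the mean elongation. The eccentricity adds slower terms of up to a few tens of picoseconds. The small mean of $\rho$ is retained in Section~\ref{s:rate}.

\subsection{Figures of the two bodies}\label{s:fig}

Let $\phi_E(t,\bm r)$ be the Earth's quadrupole potential at the Moon's centre, and $\phi_L(t,\bm r)$ the Moon's at the geocentre. Put $\kappa=\mu_L/\mu_E$. The potential $\phi_E$ adds $\nabla\phi_E$ to $\dot{\bm v}_L$ and, by reaction, $-\kappa\nabla\phi_E$ to $\dot{\bm v}_E$. The potential $\phi_L$ adds $\kappa^{-1}\nabla\phi_L$ and $-\nabla\phi_L$, respectively. Both are homogeneous of degree $-3$ in $\bm r$. Repeating the derivation therefore adds to $\rho$ the term
\begin{equation}
\rho_{\rm fig}=\Bigl(\frac52-\frac{3\kappa}2\Bigr)\phi_E+\Bigl(\frac3{2\kappa}-\frac52\Bigr)\phi_L .\label{eq:fig}
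\end{equation}
Its mean is about $3\times10^{-18}c^2$, or $0.1$\,ns per year, and is due almost entirely to the Earth's oblateness.

\section{Origin and Rotation of the Local Frame}\label{s:frame}

Equation \eqref{eq:main} holds in any frame in which \eqref{eq:tcg}--\eqref{eq:eom} hold. The best choice is the freely falling, dynamically non-rotating frame of the Earth--Moon barycentre (EMCRS) \cite{ashby24,kk,kx}. In it, the omitted terms of order $c^{-4}$ are products of two internal quantities of size $10^{-11}$, or of the tide with the solar potential. They are estimated to be of order $10^{-21}$ or less in rate \cite{kk}. From now on $t$ and $r$ refer to this frame. Using solar-system barycentric coordinates without conversion would change the rate by a few $10^{-19}$.

We can now assess the coefficient of Liu et al.\ \cite{liu}. We read their $w$ as the negative mutual potential, as the sign of the redshift requires. In non-rotating axes their coefficient is then
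\[
L_{\mathrm{GL}}=-\frac{\delta}{c^2}\Bigl(\frac{v^2}2+\frac\mu r\Bigr).
\]
Let $n$ and $n'$ be the sidereal mean motions of the Moon and the Sun, and put
\[
m=n'/n,\qquad a=(\mu/n^2)^{1/3}.
\]
This coefficient varies by about $\pm7\%$ each month. Its mean lacks a tidal term which is, to leading order, $-\delta n'^2a^2/4c^2=-1.6\times10^{-14}$, or $-1.4$\,ns per day.

Suppose instead that the velocity is taken in axes turning once a year. To leading order its magnitude becomes $(n-n')a$, and $L_{\mathrm{GL}}$ changes by
\[
+\delta n^2a^2\bigl(m-\tfrac12m^2\bigr)/c^2=+8.2\times10^{-13}.
\]
This is fifty times the missing term and has the opposite sign. If the rotational terms of the metric are kept, the non-rotating result is recovered. Rotation thus cannot absorb the tide. In \eqref{eq:main} it is removed by the equations of motion.

\section{Range to Coordinate-time Conversion ($r\to\TCL-\TCG$)}

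\subsection{Two-way links}

Consider a link reduced to the two centres. A signal leaves the Earth at $t_1$, reaches the Moon at $t_2$ and returns at $t_3$. With all quantities evaluated at $t_2$,
\[
t_2-t_1=\frac rc+\frac{\bm r\cdot\bm v_E}{c^2}+O(c^{-3}),\qquad
t_3-t_2=\frac rc-\frac{\bm r\cdot\bm v_E}{c^2}+O(c^{-3}).
\]
The $c^{-3}$ terms, including the Shapiro delay, are equal on the two legs. Thus $\frac12(t_1+t_3)=t_2-\bm r\cdot\bm v_E/c^2+O(c^{-4})$. By \eqref{eq:tcg}, the mean of the two terrestrial readings is the TCG of the lunar event. Therefore
\begin{equation}
\TCL_2-\tfrac12(\TCG_1+\TCG_3)=C-\frac1{c^2}\Bigl[\frac32\Delta\mu\int\frac{\dd t}r+\frac12r\dot r+\int(\rho+\rho_{\rm fig})\,\dd t\Bigr].\label{eq:link}
\end{equation}
The same link measures $r$ through $\TCG_3-\TCG_1$. Apart from the small last integral, \eqref{eq:link} relates two observables of a single link through the one constant $\Delta\mu$. A range bias of one metre changes the predicted rate by only $4\times10^{-20}$.

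\subsection{Periodic terms}

Write $1/r=p_0+\sum p_k\cos\theta_k$ and $r^2=s_0+\sum s_k\cos\theta_k$, with arguments $\theta_k$ linear in time. Apart from the remainders, the periodic part of \eqref{eq:link} is $-\sum A_k\sin\theta_k$, where
\begin{equation}
A_k=\frac{3\Delta\mu\,p_k}{2c^2\dot\theta_k}-\frac{\dot\theta_ks_k}{4c^2}.\label{eq:per}
\end{equation}
Any series for the lunar distance thus yields a series for the time difference.

For the mean anomaly, the ELP theory \cite{elp} gives $p_k/p_0=0.0545$, $s_k=-1.61\times10^{10}\,\mathrm{km}^2$ and $\dot\theta_k=2.639\times10^{-6}\,\mathrm{s}^{-1}$. Hence $A_k=(0.353+0.118)\,\mu\mathrm s=0.471\,\mu$s, in agreement with the known amplitude of $0.47\,\mu$s \cite{kk,tur}.

\section{Mean Rate from the Action of the Lunar Orbit}\label{s:rate}

We now assume, as lunar theory does, that the motion belongs to a family of quasi-periodic solutions. Expansions in small parameters are meant order by order.

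\subsection{The mean Lagrangian}

Expand $U$ about the Earth--Moon barycentre as $\sum U_\ell$, with $U_\ell$ homogeneous of degree $\ell$. Put $\nu=\mu_L/\mu$ and $\eta=\nu(1-\nu)\simeq0.012$. The relative motion has the Lagrangian
\begin{equation}
\mathcal L=\frac{v^2}2+\frac\mu r+\sum_{\ell\ge2}\sigma_\ell U_\ell(t,\bm r)+\Phi,\qquad
\Phi=(1+\kappa)\phi_E+(1+\kappa^{-1})\phi_L,
\end{equation}
where $\sigma_\ell=(1-\nu)^{\ell-1}-(-\nu)^{\ell-1}$. In particular, $\sigma_2=1$, $\sigma_3=\delta$ and $\sigma_4=1-3\eta$.

Averaging $\dd(\bm r\cdot\bm v)/\dd t$ to zero eliminates $\av{v^2}$ and gives
\begin{equation}
\beta\equiv\av{\mathcal L}=\frac32\av{\frac\mu r}+\sum_{\ell\ge3}\Bigl(1-\frac\ell2\Bigr)\sigma_\ell\av{U_\ell}+\frac52\av\Phi .\label{eq:beta}
\end{equation}
Expanding \eqref{eq:rho} gives $\rho=-\frac12U_3-\delta U_4+\cdots$. By \eqref{eq:main}, $c^2\LEM=\frac32\av{\Delta\mu/r}+\av{\rho+\rho_{\rm fig}}$. Subtracting $\delta$ times \eqref{eq:beta}, we find
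\begin{equation}
c^2\LEM=\delta\,\beta+\av{\kappa\phi_E-\kappa^{-1}\phi_L-2\eta U_3-3\eta\,\delta\,U_4+\cdots}.\label{eq:action}
\end{equation}

This form is useful because $\beta$ is stationary \cite{percival}. Let $\bm r=\bm R(\theta,\varphi;s)$ be a family of solutions. The lunar angles $\theta=(\lambda,\varpi,\Omega)$ are the mean longitudes of the Moon, perigee and node, with rates $\omega=(n,\omega_2,\omega_3)$. The forcing angles $\varphi$ have fixed rates. Then $\bm v=\mathcal D\bm R$, with $\mathcal D=\omega\cdot\partial_\theta+\dot\varphi\cdot\partial_\varphi$. Differentiating the average over the angles gives
\[
\frac{\dd\beta}{\dd s}=\av{\partial_{\bm r}\mathcal L\cdot\partial_s\bm R+\bm v\cdot\mathcal D\,\partial_s\bm R}+\sum_j\av{\bm v\cdot\partial_{\theta_j}\bm R}\frac{\dd\omega_j}{\dd s}+\av{\partial_s\mathcal L}.
\]
The first average vanishes after integration by parts, because $\mathcal D\bm v=\partial_{\bm r}\mathcal L$. With the actions $I_j=\av{\bm v\cdot\partial_{\theta_j}\bm R}$, we have
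\begin{equation}
\dd\beta=I_1\dd n+I_2\dd\omega_2+I_3\dd\omega_3+\av{\partial_s\mathcal L}\dd s.\label{eq:first}
\end{equation}

\subsection{Lunar eccentricity and inclination}

Keep only the solar quadrupole and fix $n$. Scale the eccentricity $e$ and the inclination parameter $\gamma=\sin(i/2)$ by a common factor $s$. The actions $I_2,I_3$ are even in $s$ and vanish at $s=0$. So do the shifts $\Delta\omega_j=\omega_j(s)-\omega_j(0)$. Integrating \eqref{eq:first} gives
\begin{equation}
\beta=\beta\big|_{e=\gamma=0}+\tfrac12\bigl(I_2\Delta\omega_2+I_3\Delta\omega_3\bigr)+O(s^6).\label{eq:adams}
\end{equation}
This is the action form of Adams's theorem \cite{adams78}. Through \eqref{eq:action} it shows that \emph{at a given sidereal month the clock rate has no terms in $e^2$ or $\gamma^2$, to any order in the solar quadrupole tide}. The rate can therefore be computed on the orbit with $e=\gamma=0$ and corrected at fourth order.

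\subsection{Closed form in the month and the year}

Write $\beta|_{e=\gamma=0}=\frac32n^2a^2\,\Pi(m,e')$, where $e'$ is the eccentricity of the solar orbit. In the ecliptic plane set $z=x+\mathrm iy=b\,\mathrm e^{\mathrm int}(1+w)$, with $\av w=0$. The tide is
\[
U_2=n'^2\Bigl(\frac{a'}{r'}\Bigr)^3\Bigl[\tfrac14|z|^2+\tfrac34\,\mathrm{Re}\bigl(z^2\mathrm e^{-2\mathrm i\lambda'}\bigr)\Bigr],
\]
where $r'$, $\lambda'$ and $a'$ are the Sun's distance, true longitude and semi-major axis.

The mean Lagrangian has the form $\frac12n^2b^2A+\mu B/b$, where $A$ and $B=\av{|1+w|^{-1}}$ depend only on $w$. Stationarity in $b$ gives $b^3=a^3B/A$. Hence $\Pi^3$ is the stationary value of $AB^2$.

\paragraph{Circular solar orbit.}
Here $w=p\,\mathrm e^{2\mathrm iD}+q\,\mathrm e^{-2\mathrm iD}+O(m^4)$, with $p,q=O(m^2)$ \cite{hill}. By stationarity, the omitted harmonics affect $\Pi$ only at order $m^8$. Direct averaging gives
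\begin{align*}
A&=1+\tfrac12m^2(1+p^2+q^2)+3m^2q+(3-2m)^2p^2+(1-2m)^2q^2,\\
B&=1+\tfrac14(p^2+q^2)+\tfrac32pq+O(m^8).
\end{align*}
Define
\[
H=1+\tfrac12m^2,\qquad P=(3-2m)^2+\tfrac12+\tfrac34m^2,\qquad Q=(1-2m)^2+\tfrac12+\tfrac34m^2 .
\]
Then $AB^2=H+3m^2q+Pp^2+Qq^2+3Hpq+O(m^8)$. Its stationary value is
\begin{equation}
\Pi_0^3=H-\frac{9m^4P}{4PQ-9H^2}+O(m^8).\label{eq:pi0}
\end{equation}

\paragraph{Eccentric solar orbit.}
Consider a forcing of frequency $\sigma n$, with response $w=p\,\mathrm e^{\mathrm i\sigma nt}+q\,\mathrm e^{-\mathrm i\sigma nt}$. To second order it adds to $AB^2$ the expression
\[
f_+p+f_-q+\bigl[(1+\sigma)^2+\tfrac12\bigr]p^2+\bigl[(1-\sigma)^2+\tfrac12\bigr]q^2+3pq ,
\]
where $f_\pm$ are the forcing amplitudes. The stationary value is
\begin{equation}
-\frac{\bigl[(1-\sigma)^2+\frac12\bigr]f_+^2+\bigl[(1+\sigma)^2+\frac12\bigr]f_-^2-3f_+f_-}{4\sigma^2(\sigma^2-1)}.\label{eq:resp}
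\end{equation}

Let $l'$ and $f'$ be the Sun's mean and true anomalies. The terms that contribute at order $e'^2$ are
\begin{align*}
(a'/r')^3&=1+\tfrac32e'^2+3e'\cos l'+\cdots,\\
(a'/r')^3\mathrm e^{2\mathrm if'}&=-\tfrac12e'\mathrm e^{\mathrm il'}+\bigl(1-\tfrac52e'^2\bigr)\mathrm e^{2\mathrm il'}+\tfrac72e'\mathrm e^{3\mathrm il'}+\cdots .
\end{align*}
The constant in the first line adds $\frac34m^2e'^2$ to $AB^2$. The annual term has $\sigma=m$ and $f_+=f_-=\frac32m^2e'$, so it adds $\frac98m^4e'^2+O(m^6e'^2)$. A term $X_k\mathrm e^{\mathrm ikl'}$ in the second line has $\sigma=2-km$, $f_+=0$ and $f_-=3m^2X_k$. It adds $-\frac94m^4X_k^2\,g(2-km)$, where
\[
g(\sigma)=\frac{\sigma^2+2\sigma+\frac32}{\sigma^2(\sigma^2-1)}.
\]

The annual response in longitude is of order $me'$ and could in principle contribute at order $m^5e'^2$. It only shifts the phase of the semi-monthly forcing slowly, however, and a constant phase drops out of the average. It therefore enters through its rate, at order $m^6e'^2$. Collecting terms,
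\begin{align}
\Pi^3&=\Pi_0^3+e'^2\,\Theta+O(m^6e'^2,\;m^2e'^4),\label{eq:pi}\\
\Theta&=\tfrac34m^2+\tfrac98m^4-\tfrac9{16}m^4\bigl[49g(2-3m)+g(2-m)-20g(2-2m)\bigr].\nonumber
\end{align}

As a check, expanding \eqref{eq:pi0} and \eqref{eq:pi} gives
\begin{equation}
\begin{split}
\Pi={}&1+\tfrac16m^2-\tfrac{179}{288}m^4-\tfrac{97}{48}m^5-\tfrac{757}{162}m^6-\tfrac{4039}{432}m^7\\
&+e'^2\bigl(\tfrac14m^2-\tfrac{799}{192}m^4-\tfrac{873}{32}m^5\bigr)+\cdots .
\end{split}\label{eq:series}
\end{equation}
This is the classical series for $\av{a/r}$ \cite{adams78}, as \eqref{eq:beta} requires.

\subsection{Remaining contributions}\label{s:small}

We write the complete rate as
\begin{equation}
\boxed{\;\LEM=\frac{3\,\Delta\mu}{2c^2}\Bigl(\frac{n^2}{\mu}\Bigr)^{1/3}\bigl[\Pi(m,e')+\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4+\epsilon_5\bigr].\;}\label{eq:L}
\end{equation}
By \eqref{eq:first}, a small addition to $\mathcal L$ changes $\beta$, at fixed $n$ and $I_2=I_3=0$, by its unperturbed average. Each $\epsilon_j$ is below $10^{-7}$, so its leading order suffices.

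\paragraph{Lunar eccentricity and inclination.}
Equation \eqref{eq:adams} gives
\[
\epsilon_1=\frac{I_2\Delta\omega_2+I_3\Delta\omega_3}{3n^2a^2}.
\]
In Brown's theory \cite{brown}, the $e^2$ and $\gamma^2$ parts of the annual motion are $-519''$ and $-1740''$ for the perigee, and $-616''$ and $+261''$ for the node. To about one per cent, $I_3=-2\gamma^2na^2=-0.00403\,na^2$. By \eqref{eq:first} the matrix $\partial\omega_j/\partial I_k$ $(j,k=2,3)$ is symmetric, so $I_2/I_3=616/1740$. Thus $\epsilon_1=9.0\times10^{-8}$.

\paragraph{Higher solar multipoles.}
Let $\alpha=a/a'=2.572\times10^{-3}$. The mean of $U_4$ is $\frac9{64}n'^2a^2\alpha^2$. The tide $U_3$ enters \eqref{eq:resp} with $\sigma=1-m$, $f_+=\frac34\delta\alpha m^2$ and $f_-=2f_+$. We omit corrections of relative order $\eta$, which include the $U_3$ and $U_4$ terms displayed in \eqref{eq:action}. Then
\[
\epsilon_2=\alpha^2\bigl(\tfrac3{32}m^2+\tfrac{75}{256}m^3\bigr)=0.4\times10^{-8}.
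\]

\paragraph{Planets.}
By Laplace's equation, the isotropic part of the mean tide in the ecliptic is $\frac14(-\partial_Z^2U)\,r^2$, where $Z$ is the ecliptic height. Write $-\av{\partial_Z^2U}=n'^2(1+\chi)$ for circular planetary orbits. Comparison with the radial force balance of the Earth--Moon barycentre gives
\[
\chi=\sum_{A}\frac{\mu_A}{2\mu_S}\,\alpha_A\bar\alpha_A\,b^{(1)}_{3/2}(\alpha_A)-\frac{\mu}{\mu_S}.
\]
Here $b^{(1)}_{3/2}$ is a Laplace coefficient and $\alpha_A<1$ is the ratio of the semi-major axes. The factor $\bar\alpha_A$ is $1$ for an inner planet and $\alpha_A$ for an outer one \cite{md}. In units of $10^{-5}$, Venus gives $0.79$, Jupiter $1.09$, the other planets $0.10$ and the last term $-0.30$. Hence $\epsilon_3=\frac16m^2\chi=1.6\times10^{-8}$. The anisotropic part enters only at order $m^4$.

\paragraph{Figures.}
Since $\delta(1+\kappa)=1-\kappa$, the first-order change in \eqref{eq:action} is $\av{\phi_E-\phi_L}$. The lunar part contributes less than $10^{-10}$ to the bracket in \eqref{eq:L}. With $J_2=1.0826\times10^{-3}$, $R_E=6378.1$\,km and obliquity $\varepsilon=23.44^\circ$, the terrestrial part gives
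\[
\epsilon_4=\frac{\mu_E}{3\Delta\mu}\,J_2\Bigl(\frac{R_E}a\Bigr)^2P_2(\cos\varepsilon)=7.7\times10^{-8}.
\]
The corresponding rate, $1.3\times10^{-18}$, equals the $J_2$ contribution found numerically in \cite{lu}.

\paragraph{Reference frame.}
The prefactor in \eqref{eq:L} is proportional to $(\mu n)^{2/3}$ in the EMCRS. Tabulated constants instead use Barycentric Dynamical Time and kinematically fixed axes. Passing to local time multiplies $\mu n$ by $1+L_C$, where $L_C=1.48\times10^{-8}$ \cite{soffel}. Geodetic precession reduces $n$ by $\Omega_g=1.92''$ per century. Hence $\epsilon_5=\frac23(L_C-\Omega_g/n)=0.9\times10^{-8}$.

\section{The Earth--Moon Rate Coefficient and Its Secular Variation}

\subsection{Value at J2000}

We adopt the following constants \cite{park,chapront,simon}:
\begin{align*}
\mu_E&=398\,600.435\,507\ \mathrm{km^3\,s^{-2}},& \mu_L&=4\,902.800\,118\ \mathrm{km^3\,s^{-2}},\\
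n&=1\,732\,559\,343.33''/\mathrm{cy},& n'&=129\,597\,742.3''/\mathrm{cy},
\end{align*}
and $e'=0.016\,708\,6$. They give $m=0.074\,801\,329\,5$ and $a=384\,747.962$\,km, so that
\[
\frac{3\Delta\mu}{2ac^2}=1.707\,797\,335\times10^{-11},\qquad \Pi_0^3=1.002\,724\,637,\qquad \Theta=3.539\times10^{-3}.
\]

\begin{table}[ht]
\centering
\begin{tabular}{lrr}
\hline
Contribution & Value & Estimated error\\
\hline
Circular solar orbit, $\Pi_0-1$ & 90\,738.9 & 0.1\\
Solar eccentricity, $\Pi-\Pi_0$ & 32.9 & 0.1\\
Lunar eccentricity and inclination, $\epsilon_1$ & 9.0 & 0.5\\
Higher solar multipoles, $\epsilon_2$ & 0.4 & 0.1\\
Planets, $\epsilon_3$ & 1.6 & 0.2\\
Figures, $\epsilon_4$ & 7.7 & 0.1\\
Reference frame, $\epsilon_5$ & 0.9 & 0.1\\
Adopted constants & --- & 0.1\\
\hline
Sum & 90\,791.4 & 1.3\\
\hline
\end{tabular}
\caption{Departure of the bracket in \eqref{eq:L} from unity, in units of $10^{-8}$. The errors are estimates of the neglected orders and of the input uncertainty, added linearly.}\label{tab}
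\end{table}

Summing the entries of Table~\ref{tab} gives
\begin{equation}
\boxed{\;\LEM=1.709\,347\,87\,(2)\times10^{-11}=1.476\,876\,56\,(2)\ \mu\mathrm s\,\mathrm d^{-1}.\;}\label{eq:value}
\end{equation}

An independent value follows by subtracting two barycentric rates. For the Moon, the ephemeris LTE430 gives $1.482\,536\,214\,9\times10^{-8}\pm1\times10^{-17}$ \cite{lu}. For the Earth, $L_C=1.480\,826\,867\,41\times10^{-8}\pm2\times10^{-17}$ \cite{soffel}. We pair these two because neither includes the Kuiper belt, whose potential of $1.8\times10^{-17}c^2$ is common to both bodies.

The difference is $1.709\,347\,5\times10^{-11}$, which lies $4\times10^{-18}$ below \eqref{eq:value}. The analytic value of \cite{tur} lies $3.7\times10^{-16}$ above \eqref{eq:value}. Recalibration over a longer interval moves the lunar barycentric rate by $5\times10^{-17}$ \cite{lu}. The comparison therefore tests \eqref{eq:value} to a few $10^{-17}$, and not to its estimated error.

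\subsection{Secular variation}

Tidal friction changes $n$, and planetary perturbations change $e'$, on time scales far longer than the periods averaged above. In the adiabatic approximation, \eqref{eq:L} holds at each epoch with the current parameters. By \eqref{eq:adams}, changes of $e$ and $\gamma$ enter only through the small term $\epsilon_1$. The change of $n'$ is negligible. Differentiating \eqref{eq:L} gives
\begin{equation}
\frac{\dot L_{\rm EM}}{\LEM}=\Bigl(\frac23-m\,\frac{\partial\ln\Pi}{\partial m}\Bigr)\frac{\dot n}n+\frac{\Theta}{3\Pi^3}\,\frac{\dd e'^2}{\dd t}
=0.6649\,\frac{\dot n}n+1.18\times10^{-3}\,\frac{\dd e'^2}{\dd t}.\label{eq:dlog}
\end{equation}
Here $\dot n$ is the \emph{total} secular acceleration of the Moon, of which the tidal acceleration is one part.

The dependence on $e'$ admits a check. Without friction, $I_1=\partial\beta/\partial n$ is an adiabatic invariant. Holding it fixed, with $\beta\propto n^{2/3}\Pi$ and \eqref{eq:series}, gives
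\[
\frac{\dot n}{n}=\Bigl(-\frac32m^2+\frac{3771}{64}m^4+\cdots\Bigr)\frac{\dd e'^2}{\dd t},
\]
which is Adams's secular acceleration \cite{adams53}.

The observed values are $\dot n=-13.74''/\mathrm{cy}^2$ \cite{chapront} and $\dot e'=-4.204\times10^{-5}/\mathrm{cy}$ \cite{simon}. The two terms of \eqref{eq:dlog} are then $-5.3\times10^{-9}$ and $-1.7\times10^{-9}$ per century. Hence
\begin{equation}
\boxed{\;\dot L_{\rm EM}=-1.2\times10^{-19}\ \text{per century}.\;}\label{eq:drift}
\end{equation}
This adds $+0.19\,\mathrm{ns}\times T^2$ to $\TCL-\TCG$, with $T$ in centuries from J2000.

Long-period inequalities belong to the periodic part \eqref{eq:per}. For example, the $14''$ Venus term in the lunar longitude, with period 273 years \cite{elp}, modulates the rate by about $2\times10^{-19}$. It must be removed before a fit over a few centuries is compared with \eqref{eq:value} or \eqref{eq:drift}.

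\paragraph{Operational realisation.}
The results suggest the following procedure.
\begin{enumerate}
\item Reduce the clock readings and the two-way light times to the centres of the two bodies.
\item Predict the time difference from the range by \eqref{eq:link}. Between ranging sessions, use \eqref{eq:per} and \eqref{eq:value}.
\item Use the residual rate to determine the potential at the lunar clock site or the frequency offset of the clock. The orbital coefficient need not be fitted.
\end{enumerate}

\section{Discussion and Conclusions}

We have derived the TCL--TCG transformation from the IAU definitions in a form that contains no explicit quadrupole tide. The main conclusions are as follows.

\begin{enumerate}
\item \textbf{The range determines the transformation.} For point masses, \eqref{eq:main} is exact at order $c^{-2}$. Its remainder begins with the octupole tide and obeys the bound \eqref{eq:bound}. The figures of the bodies add \eqref{eq:fig}. The same law applies to any freely falling pair, such as a planet and one of its satellites.

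\item \textbf{Rotation does not remove the tide.} Using velocities in an annually rotating frame, without the rotational terms of the metric, introduces an error of about $70$\,ns per day.

\item \textbf{The mean rate can be calculated analytically.} It is fixed mainly by the two masses and the lengths of the month and the year. The lunar eccentricity and inclination enter only at fourth order. The value \eqref{eq:value} does not involve the common potential of distant bodies or the choice of a fitting interval.

\item \textbf{The coefficient drifts very slowly.} The variation anticipated in \cite{liu} exists. It amounts to $0.19$\,ns after a century, so the coefficient needs no regular updating.

\item \textbf{Limits of the result.} The mean rate and its drift rest on perturbation theory and on published lunar constants. The error quoted in \eqref{eq:value} is an estimate, not a rigorous bound. Testing it fully requires a direct integration of $\TCL-\TCG$ that includes the Earth's oblateness and removes the long-period terms.
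\end{enumerate}

\end{document}
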